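\documentclass[preprint]{elsarticle}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gcmd}{\operatorname{gcmd}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{There are More Than $x^{0.69}$ Frobenius Pseudoprimes\\ for Every Splitting Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every number field $K$, at least $x^{1-1/(2\sqrt e)-o(1)}$
Carmichael numbers up to $x$ are composed of primes that split completely in
$K$. This replaces the field-dependent exponent in Grantham's lower bound for
Frobenius pseudoprimes by the absolute constant $0.6967$. The proof uses the
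extended Riemann hypothesis, established in preprints of 2026, and a lemma on
divisors that takes the place of estimates for primes beyond the square-root
barrier. For each $\epsilon>0$ and almost all polynomials of a given degree, we
also obtain the bound $x^{1-\epsilon}$ for arbitrarily large $x$.
\end{abstract}
\maketitle

\section{Introduction}

A probable prime test is judged in part by how many composites it accepts. The
Fermat test is fooled in every admissible base by the Carmichael numbers, and
Alford, Granville and Pomerance \cite{agp} showed that there are more than
$x^{2/7}$ of these up to $x$ when $x$ is large. The Lucas test, the Perrin test
of Adams and Shanks \cite{as}, and the more general Frobenius test \cite{gr1}
replace the base by the roots of a polynomial $f$. One might hope that a
complicated $f$ leaves very few pseudoprimes.

Grantham \cite{gr2} proved that there are $\gg x^{c(K)}$ Frobenius pseudoprimes
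up to $x$, where $K$ is the splitting field of $f$. He did so by constructing
Carmichael numbers from primes that split completely in $K$. His exponent is
$O([K:\Q]^{-2})$. Banks, G\"ulo\u{g}lu and Yeager \cite{bgy} extended the
construction to primes in any Chebotarev class, again with an exponent depending
on $K$.

The case $K=\Q$ was settled in 2026. Kohlmeyer, Kruer, Howe and Huffman
\cite{kkhh} proved Erd\H{o}s's conjecture that there are $x^{1-o(1)}$ Carmichael
numbers up to $x$, and a second proof is given by Granville \cite{gran}. That
proof uses OpenAI's work \cite{oa1,oa2} on primes $p$ with $p-1$ smooth. In the
same year the extended Riemann hypothesis (ERH) was proved
\cite{oa3,erh1,erh2}. As is noted in \cite{gran}, even these inputs give only
the exponent $1/2$ in the construction of \cite{agp}, on which \cite{gr2} and
\cite{bgy} are based.

To pass $1/2$ for a general field, we need many split primes $p$ for which $p-1$
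has no prime factor above $p^\delta$, with $\delta<1/2$. The theorems of
\cite{oa1,oa2} do not say how their primes split. The earlier theorems of
Friedlander \cite{fri}, Baker and Harman \cite{bh} and Lichtman \cite{lich} count
primes up to $x$ in progressions with moduli beyond $x^{1/2}$. We know of no
such estimates for a general Chebotarev class, even with ERH.

We show that moduli below $x^{1/2}$ are enough to reach Friedlander's range
$\delta>1/(2\sqrt e)$. This gives the exponent $1-1/(2\sqrt e)=0.6967\ldots$ for
every field and every Chebotarev class. We expect the true count to be
$x^{1-o(1)}$ for every field. We do not prove this, but we come within
$\epsilon$ of that exponent for almost all polynomials, along a sequence of
values of $x$.

\section{Background}

We first recall the Frobenius test of \cite{gr1}.

\begin{definition}
Let $f\in\Z[X]$ be monic of degree $k$ and discriminant $\Delta$, with
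$f(0)\Delta\ne0$. An odd composite $n$ prime to $f(0)\Delta$ is a
{\bf Frobenius pseudoprime} with respect to $f$ if the following hold in
$(\Z/n\Z)[X]$.
\begin{enumerate}
\item Starting from $f_0=f$, the greatest common monic divisors
$F_i=\gcmd(X^{n^i}-X,f_{i-1})$ exist for $1\le i\le k$, where
$f_i=f_{i-1}/F_i$. Moreover $f_k=1$.
\item $F_i(X)$ divides $F_i(X^n)$ for $2\le i\le k$.
\item $\left(\frac{\Delta}{n}\right)=(-1)^S$, where
$S=\sum_{2\mid i}(\deg F_i)/i$.
\end{enumerate}
\end{definition}

By Korselt's criterion, a squarefree composite $n$ is a Carmichael number exactly
when $p-1\mid n-1$ for every prime $p\mid n$. Suppose that such an $n$ is prime
to $f(0)\Delta$ and that its prime factors split completely in the splitting
field $K$ of $f$. Modulo each $p\mid n$, the polynomial $f$ is a product of
distinct linear factors, so it divides $X^n-X$, and $\Delta$ is a square. Hence
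$F_1=f$, the other $F_i$ equal $1$, and $\left(\frac{\Delta}{n}\right)=1$. Thus
$n$ is a Frobenius pseudoprime for every such $f$ (compare
\cite[Proposition 6.1]{gr1}). In the language of \cite{gr2}, it is a
{\bf Carmichael--Frobenius number} with respect to $K$.

For a finite Galois extension $K/\Q$ and a conjugacy class $C$ of $\Gal(K/\Q)$,
let $\mathcal P(K,C)$ be the set of unramified primes with Frobenius class $C$.
The primes that split completely form $\mathcal P(K,\{1\})$. Our main result is
the following.

\begin{theorem}\label{main}
Fix $K$, $C$ and a nonzero integer $a$. As $x\to\infty$, at least
$$x^{1-\frac1{2\sqrt e}-o(1)}$$
Carmichael numbers up to $x$ are prime to $a$ and have all of their prime factors
in $\mathcal P(K,C)$.

In particular, let $f\in\Z[X]$ be monic and squarefree, with $f(0)\ne0$ and
splitting field $K$. For all large $x$, more than $x^{0.6967}$ integers up to $x$
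are both Frobenius pseudoprimes with respect to $f$ and Carmichael--Frobenius
numbers with respect to $K$.
\end{theorem}

As in \cite{gr2}, the bound passes to Lucas, Lehmer and Perrin pseudoprimes and
to the pseudoprimes of Gurak and Szekeres. For most fields we can say more.

\begin{theorem}\label{most}
For every integer $h\ge1$ and every $\epsilon>0$ there is a number field $F$ with
the following property. Let $K/\Q$ be Galois of degree at most $h$ with
$K\cap F=\Q$, and let $a$ be a nonzero integer. Then, for arbitrarily large $x$,
at least $x^{1-\epsilon}$ Carmichael numbers up to $x$ are prime to $a$ and are
composed of primes that split completely in $K$.

Consequently, for fixed $k$ and $\epsilon$, almost every monic $f\in\Z[X]$ of
degree $k$ has at least $x^{1-\epsilon}$ Frobenius pseudoprimes up to $x$ for
arbitrarily large $x$.
\end{theorem}

Here ``almost every'' means that the proportion of exceptions among the
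polynomials with coefficients in $[-R,R]$ tends to $0$ as $R\to\infty$.

We quote two results from recent preprints. The first is ERH
(Theorem~\ref{erh}), on which both theorems depend. The second is
Theorem~\ref{pd}, which is used only for Theorem~\ref{most}. Everything else that
we quote is classical.

The letters $p$, $q$ and $\ell$ denote primes, and $\tau(v)$ is the number of
divisors of $v$. An integer is {\bf $y$-smooth} if none of its prime factors
exceeds $y$.

\section{Distribution of Primes}

\begin{theorem}[ERH; see \cite{oa3}, and \cite{erh1,erh2} for other proofs]\label{erh}
For every number field $E$, all zeros of $\zeta_E(s)$ with
$0<\operatorname{Re}s<1$ have real part $1/2$.
\end{theorem}

We use this through two standard consequences. If $E/\Q$ is Galois of degree
$n_E$ and $C$ is a conjugacy class of its Galois group, then for $z\ge2$,
\begin{equation}\label{cheb}
\#\{p\le z:p\in\mathcal P(E,C)\}
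=\frac{|C|}{n_E}\Bigl(\Li(z)+O\bigl(z^{1/2}\log(|\disc E|\,z^{n_E})\bigr)\Bigr);
\end{equation}
see \cite{lo} and \cite[Th\'eor\`eme 4]{serre}. If $\chi$ is a non-principal
Dirichlet character mod $M$, then
\begin{equation}\label{char}
\sum_{p\le z}\chi(p)\ll z^{1/2}\log(Mz);
\end{equation}
see \cite[Theorem 13.7]{mv}. We also need the sieve bound
\begin{equation}\label{sieve}
\#\{q\le z:bq+1\text{ is prime}\}\ll\frac b{\phi(b)}\,\frac z{\log^2z},
\end{equation}
valid for all integers $b\ge1$ and all $z\ge2$ \cite[Theorem 3.12]{hr}. The three
implied constants are absolute.

The next lemma fixes the part of $p-1$ that can interact with $K$.

\begin{lemma}\label{level}
Given $K$ and $C$, there are a set $\mathcal P\subset\mathcal P(K,C)$, positive
integers $g$ and $D$, and a constant $\kappa>0$ with the following properties.
Put $\lambda(u)=\log(gu+1)$ if $gu+1\in\mathcal P$, and $\lambda(u)=0$ otherwise.
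Then $\lambda(u)=0$ unless $(u,D)=1$. For $z\ge2$ and $d\le z$ with $(d,D)=1$,
$$\sum_{\substack{u\le z\\ d\mid u}}\lambda(u)
=\frac{\kappa z}{\phi(d)}+O(z^{1/2}\log^2z),$$
where the implied constant depends only on $K$ and $C$.
\end{lemma}

\begin{proof}
Let $D=2|\disc K|$, and fix $p_0\in\mathcal P(K,C)$ not dividing $D$. Let $g$ be
the largest divisor of $p_0-1$ composed of primes dividing $D$. Put
$K'=K(\zeta_{gD})$, let $C'$ be the Frobenius class of $p_0$ in $K'$, and take
$\mathcal P=\mathcal P(K',C')$. Every $p\in\mathcal P$ lies in $\mathcal P(K,C)$
and is congruent to $p_0$ mod $gD$. So $(p-1)/g$ is congruent to $(p_0-1)/g$ mod
$D$, and is prime to $D$.

Only primes dividing $D$ ramify in $K'$. If $(d,D)=1$, then $K'$ and
$\Q(\zeta_d)$ have coprime discriminants. The Galois group of $E=K'(\zeta_d)$ is
therefore $\Gal(K'/\Q)\times(\Z/d\Z)^*$, and $\log|\disc E|\ll n_E\log2d$.
Applying \eqref{cheb} to the class $C'\times\{1\}$ gives
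$$\#\{p\le z:p\in\mathcal P,\ p\equiv1\bmod d\}
=\frac{|C'|}{[K':\Q]}\,\frac{\Li(z)}{\phi(d)}+O(z^{1/2}\log dz)$$
for all $z\ge2$. Since $(d,g)=1$, we have $gu+1\equiv1\bmod d$ exactly when
$d\mid u$. Partial summation now gives the lemma, with $\kappa=g|C'|/[K':\Q]$.
\end{proof}

\section{Friedlander's Theorem in a Chebotarev Class}

The method of Balog \cite{balog} and Friedlander \cite{fri} counts factorizations
$u=dd'$ with both factors near $\sqrt u$. If $\delta>1/(2\sqrt e)$, then each
factor is $u^\delta$-smooth more than half of the time, so sometimes both are.
Lemma~\ref{level} lets us check this only for the smaller factor.

We transfer the information to the larger factor by showing that, on average, an
integer has nearly the same number of divisors in two nearby ranges. This holds
with absolute values, so an upper bound sieve carries it over to shifted primes,
and no information about $K$ is needed. The tools in the proof, Plancherel's
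formula for $\sum_{d\mid v}d^{it}$ and a weight that damps integers with many
prime factors, come from the study of close divisors; see \cite{mt,ht}.

\begin{lemma}\label{div}
Let $0<\eta<1$, $L=\log x$ and $H=\eta L$. For a positive integer $v$ and real
$s$, put
$$N_v(s)=\#\{d\mid v:s\le\log d\le s+H\},\qquad R_v(s)=N_v(s)-N_v(s+3H).$$
If $x$ is sufficiently large in terms of $\eta$, then
$$\sum_{v\le x}\frac1{\phi(v)}\int_{-\infty}^\infty|R_v(s)|\,ds
\ll\eta^{\frac32-\sqrt2}HL^2,$$
with an absolute implied constant.
\end{lemma}

The trivial bound is $O(HL^2)$. The lemma improves on it because
$\frac32>\sqrt2$.

\begin{proof}
If $\psi$ is multiplicative and $0\le\psi(\ell^j)\le(j+1)^2$ for all prime powers
$\ell^j$, then comparison with the Euler product gives
\begin{equation}\label{euler}
\sum_{v\le x}\frac{\psi(v)}{\phi(v)}
\ll\exp\Bigl(\sum_{\ell\le x}\frac{\psi(\ell)}\ell\Bigr).
\end{equation}
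Let $w(v)=\prod_{\ell\mid v}w_\ell$, where $w_\ell=1/2$ for $\ell\le e^H$ and
$w_\ell=1/\sqrt2$ for $\ell>e^H$. By \eqref{euler} and Mertens' theorem,
\begin{equation}\label{first}
\sum_{v\le x}\frac1{w(v)\phi(v)}\ll H^2\eta^{-\sqrt2}.
\end{equation}

Write $\tau(v,t)=\sum_{d\mid v}d^{it}$. The Fourier transform of $R_v$ at
$t\ne0$ has absolute value
$$|\tau(v,t)|\,\frac{|1-e^{iHt}|\,|1-e^{3iHt}|}{|t|}
\ll|\tau(v,t)|\,H\min\bigl(|Ht|,|Ht|^{-1}\bigr).$$
So Plancherel's formula gives
\begin{equation}\label{planch}
\sum_{v\le x}\frac{w(v)}{\phi(v)}\int R_v(s)^2\,ds
\ll H^2\int\min\bigl(|Ht|,|Ht|^{-1}\bigr)^2A(t)\,dt,
\end{equation}
where $A(t)=\sum_{v\le x}w(v)|\tau(v,t)|^2/\phi(v)$. The quantity
$w_\ell|\tau(\ell,t)|^2$ is at most $2$ for $\ell\le e^H$, and it equals
$\sqrt2\,(1+\cos(t\log\ell))$ for $\ell>e^H$. By \eqref{euler},
\begin{equation}\label{At}
A(t)\ll H^2\eta^{-\sqrt2}
\exp\Bigl(\sqrt2\sum_{e^H<\ell\le x}\frac{\cos(t\log\ell)}\ell\Bigr).
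\end{equation}

Suppose that $0<|t|\le1$. The prime number theorem gives
$\sum_{\ell\le z}1/\ell=\log\log z+c+O((\log z)^{-2})$ for a constant $c$. By
partial summation,
$$\sum_{e^H<\ell\le x}\frac{\cos(t\log\ell)}\ell
=\int_{H|t|}^{L|t|}\frac{\cos b}b\,db+O(1)
\le\log\Bigl(1+\frac1{|Ht|}\Bigr)+O(1).$$
The function $\min(|b|,|b|^{-1})^2(1+1/|b|)^{\sqrt2}$ is integrable on the real
line. Hence the range $|t|\le1$ contributes $O(H^3\eta^{-\sqrt2})$ to
\eqref{planch}.

For $|t|>1$, we bound the cosines in \eqref{At} by $1$ and get
$A(t)\ll H^2\eta^{-2\sqrt2}$. This range contributes $O(H^2\eta^{-2\sqrt2})$. For
large $x$ we have $H\ge\eta^{-\sqrt2}$, and so
\begin{equation}\label{second}
\sum_{v\le x}\frac{w(v)}{\phi(v)}\int R_v(s)^2\,ds\ll H^3\eta^{-\sqrt2}.
\end{equation}

For $v\le x$, the function $R_v$ vanishes outside $[-4H,L]$, which has length at
most $5L$. By the Cauchy--Schwarz inequality, \eqref{first} and \eqref{second},
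the sum in the lemma is
$$\ll\bigl(LH^2\eta^{-\sqrt2}\bigr)^{1/2}\bigl(H^3\eta^{-\sqrt2}\bigr)^{1/2}
=\eta^{\frac32-\sqrt2}HL^2,$$
as claimed.
\end{proof}

\begin{theorem}\label{smooth}
Fix $K$, $C$ and $\delta>1/(2\sqrt e)$. As $x\to\infty$, there are $x^{1-o(1)}$
primes $p\le x$ in $\mathcal P(K,C)$ for which $p-1$ is $x^\delta$-smooth.
\end{theorem}

\begin{proof}
We may assume that $\delta<1/2$. Take $g$, $D$, $\kappa$ and $\lambda$ from
Lemma~\ref{level}, and fix $0<\epsilon<1/2$. Let $\eta\in(0,1/10)$ be a constant
to be chosen later, and put $L=\log x$, $H=\eta L$ and $y=x^\delta$. Implied
constants may depend on $K$, $C$, $\delta$ and $\epsilon$, but not on $\eta$. We
take $x$ large in terms of all of these, including $\eta$.

Let $\sigma(d)=1$ if $d$ is $y$-smooth, and $\sigma(d)=-1$ otherwise. Define
$$I_u=\bigl[e^{-2H}\sqrt u,\ e^{-H}\sqrt u\,\bigr],\qquad
W(u)=\sum_{\substack{d\mid u\\ d\in I_u}}\sigma(d),$$
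and
$$\Sigma=\sum_{x^{1-\epsilon}<u\le x}\frac{\lambda(u)}u\,W(u).$$
We show that $\Sigma$ is large, and then that the $u$ which are not $y$-smooth
cannot account for it.

\medskip\noindent{\bf The lower bound.}
Fix $d\le\sqrt x$ prime to $D$. The real numbers $u\in(x^{1-\epsilon},x]$ with
$d\in I_u$ form an interval $J_d$, possibly empty, on which $\sqrt u\ge de^H$. By
Lemma~\ref{level} and partial summation,
$$\sum_{\substack{u\in J_d\\ d\mid u}}\frac{\lambda(u)}u
=\frac\kappa{\phi(d)}\int_{J_d}\frac{du}u+O\Bigl(\frac{L^2}{de^H}\Bigr).$$
Summed over $d$, the errors are $O(L^3e^{-H})=o(1)$. Thus
\begin{equation}\label{mainterm}
\Sigma=\kappa\int_{x^{1-\epsilon}}^x
\Biggl(\sum_{\substack{d\in I_u\\ (d,D)=1}}\frac{\sigma(d)}{\phi(d)}\Biggr)
\frac{du}u+o(1).
\end{equation}

For $z\ge1$, the sum of $1/\phi(d)$ over $d\le z$ prime to $D$ is
$c_D\log z+O(1)$, with $c_D>0$. So the corresponding sum over an interval
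$[b,be^H]$ is at most $c_DH+O(1)$ for every $b>0$, and it equals $c_DH+O(1)$ when
$b\ge1$. The intervals $I_u$ in \eqref{mainterm} have $b\ge1$.

If $d\in I_u$ is not $y$-smooth, then $d=qm$ with $y<q\le\sqrt x$, and
$\phi(d)\ge(q-1)\phi(m)$. The sum of $1/\phi(d)$ over such $d$ prime to $D$ is
therefore at most
$$\bigl(c_DH+O(1)\bigr)\sum_{y<q\le\sqrt x}\frac1{q-1}
=\Bigl(\log\frac1{2\delta}+o(1)\Bigr)c_DH.$$
Hence the inner sum in \eqref{mainterm} is at least $(\gamma+o(1))c_DH$, where
$\gamma=1-2\log\frac1{2\delta}$. Our hypothesis on $\delta$ says that $\gamma>0$.
We conclude that
\begin{equation}\label{lower}
\Sigma\ge c_1HL,
\end{equation}
where $c_1=\kappa\epsilon\gamma c_D/2$ does not depend on $\eta$.

\medskip\noindent{\bf The terms that are not smooth.}
Write such a $u$ as $qv$, where $q>y$ is its largest prime factor. We have
$\lambda(u)\le2L$ and $|W(u)|\le\tau(u)\le x^{o(1)}$. So the terms with
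$q\mid v$ contribute at most $x^{o(1)}\sum_{q>y}q^{-2}=o(1)$ to $\Sigma$.

Suppose that $q\nmid v$, and put $s_q=\frac12\log(qv)-2H$. The divisors of $u$ in
$I_u$ that are prime to $q$ are divisors of $v$. There are $N_v(s_q)$ of them,
and each has $\sigma(d)\le1$. The remaining divisors of $u$ have the form
$d=u/d'$ with $d'\mid v$, and each has $\sigma(d)=-1$. Such a divisor lies in
$I_u$ exactly when $e^H\sqrt u\le d'\le e^{2H}\sqrt u$, which happens for
$N_v(s_q+3H)$ values of $d'$. Therefore
\begin{equation}\label{key}
W(qv)\le R_v(s_q).
\end{equation}

To pass from the points $s_q$ to an integral, let
$$E_v(s)=\sum_{j\in\{0,1,3,4\}}\#\{d\mid v:|\log d-s-jH|\le1\}.$$
Then $\int E_v(s)\,ds=8\tau(v)$, and $|R_v(s_q)-R_v(s)|\le E_v(s)$ whenever
$|s-s_q|\le1$. By \eqref{key},
$$W(qv)\le\int_{s_q}^{s_q+1}\bigl(|R_v(s)|+E_v(s)\bigr)\,ds.$$

Now fix $v$ and $s$. The primes $q>y$ with $s-1\le s_q\le s$, if there are any,
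lie in an interval $[e^{-2}Q,Q]$ with $Q>y$. By \eqref{sieve}, the sum of $1/q$
over those for which $gvq+1$ is prime is $\ll v/(\phi(v)L^2)$. So the sum of
$\lambda(qv)/(qv)$ over these $q$ is $\ll1/(\phi(v)L)$.

It follows that the contribution to $\Sigma$ of the terms with $q\nmid v$ is
bounded above by a constant times
$$\frac1L\sum_{v\le x}\frac1{\phi(v)}\Bigl(\int|R_v(s)|\,ds+\tau(v)\Bigr)
\ll\eta^{\frac32-\sqrt2}HL+L.$$
Here we used Lemma~\ref{div}, and \eqref{euler} with $\psi=\tau$. We now choose
$\eta$ so small that, for large $x$, the $u$ which are not $y$-smooth contribute
at most $c_1HL/2$ in all.

\medskip\noindent{\bf Conclusion.}
By \eqref{lower}, the $y$-smooth $u$ contribute at least $c_1HL/2$ to $\Sigma$.
Each contributes at most $2L\tau(u)/u\le x^{-1+\epsilon+o(1)}$. So at least
$x^{1-\epsilon-o(1)}$ of them have $\lambda(u)\ne0$. Each of these gives a prime
$p=gu+1\le gx+1$ in $\mathcal P(K,C)$, and $p-1$ is $y$-smooth since $y\ge g$.
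Replacing $x$ by $(x-1)/g$ and letting $\epsilon$ tend to $0$ proves the theorem.
\end{proof}

\section{Many Frobenius Pseudoprimes}

It remains to build Carmichael numbers without leaving a given set of primes. We
follow Granville \cite[Section 2]{gran} in taking a random subset and counting
the characters with large sums. That argument adjoins auxiliary primes. We
instead pass to a subgroup, in the manner of Shunia
\cite[Proposition 4.1]{shunia}.

\begin{proposition}\label{build}
Fix $0<\delta<1/2$ and $0<\epsilon<(\frac12-\delta)/10$, and let $z$ be
sufficiently large. Let $\mathcal S$ be a set of at least $z^{1-\epsilon}$ primes
$p\le z$ for which $p-1$ is $z^\delta$-smooth. Put $r=z^{\delta+3\epsilon}$ and
$x=z^{(1+\epsilon)r}$. Then at least $x^{1-\delta-7\epsilon}$ Carmichael numbers
up to $x$ have all of their prime factors in $\mathcal S$.
\end{proposition}

\begin{proof}
Remove from $\mathcal S$ the primes up to $z^\delta$. At least
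$z^{1-\epsilon}/2$ remain. Let $M$ be the least common multiple of the numbers
$p-1$ with $p\in\mathcal S$. Then $M$ is $z^\delta$-smooth and every prime power
dividing it is at most $z$, so
$$\log M\le\pi(z^\delta)\log z\ll z^\delta.$$
The primes of $\mathcal S$ do not divide $M$, so they have classes in
$G=(\Z/M\Z)^*$.

For a subgroup $G'$ of $G$, let $\mathcal S(G')$ be the set of $p\in\mathcal S$
whose class lies in $G'$. Among the subgroups of index at most $z$, choose $G'$
to maximize
$$|\mathcal S(G')|\,[G:G']^{1/\log z}.$$
Put $\mathcal S'=\mathcal S(G')$ and $N=|\mathcal S'|$. Comparison with $G$ itself
shows that $N\ge|\mathcal S|/e\ge z^{1-\epsilon}/6$.

Call a character $\chi$ mod $M$ {\bf large} if
$|\sum_{p\in\mathcal S'}\chi(p)|\ge N/2$, and let $J$ be the number of large
characters. For suitable numbers $c_\chi$ of absolute value $1$, the
Cauchy--Schwarz inequality and \eqref{char} give
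$$\Bigl(\frac{JN}2\Bigr)^2
\le N\sum_{p\le z}\Bigl|\sum_{\chi\text{ large}}c_\chi\chi(p)\Bigr|^2
\le N\bigl(Jz+O(J^2z^{1/2+\delta})\bigr).$$
Since $z^{1/2+\delta}=o(N)$, we get $J\le5z/N$. Thus $J\le B$, where
$B=\lfloor30z^\epsilon\rfloor$. Every character trivial on $G'$ is large, so
$[G:G']\le B$.

We claim that every $\chi$ which is non-trivial on $G'$ satisfies
\begin{equation}\label{gap}
\sum_{p\in\mathcal S'}|1-\chi(p)|^2\ge\frac N{B^2\log z}.
\end{equation}
Let $k\ge2$ be the order of the restriction of $\chi$ to $G'$. If $k>B$, then
$\chi^0,\chi^1,\dots,\chi^B$ are distinct, so some $\chi^j$ with $1\le j\le B$ is
not large. Then $\sum_{p\in\mathcal S'}|1-\chi(p)^j|^2\ge N$, and \eqref{gap}
follows from $|1-\chi(p)^j|\le j|1-\chi(p)|$.

If $k\le B$, then $G''=G'\cap\ker\chi$ has index $k[G:G']\le B^2\le z$ in $G$. By
the choice of $G'$,
$$|\mathcal S(G'')|\le Nk^{-1/\log z}\le N\Bigl(1-\frac1{2\log z}\Bigr).$$
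Every other prime in $\mathcal S'$ has $|1-\chi(p)|\ge2\sin(\pi/k)\ge4/B$. This
proves \eqref{gap}.

Form a random subset $\mathcal T$ of $\mathcal S'$ by including each prime
independently with probability $\theta=r/N$. Note that
$\theta\le6z^{\delta+4\epsilon-1}\le1/2$. Let $n$ be the product of the primes in
$\mathcal T$. For $|\xi|=1$ we have
$$|1-\theta+\theta\xi|^2=1-\theta(1-\theta)|1-\xi|^2
\le\exp(-\theta|1-\xi|^2/2).$$
If $\chi$ is non-trivial on $G'$, then \eqref{gap} gives
$$|\mathbb E\,\chi(n)|=\prod_{p\in\mathcal S'}|1-\theta+\theta\chi(p)|
\le\exp\Bigl(-\frac r{4B^2\log z}\Bigr)\le\frac1{4M},$$
because $r/B^2\gg z^{\delta+\epsilon}$. If $\chi$ is trivial on $G'$, then
$\mathbb E\,\chi(n)=1$. By orthogonality,
$$\Pr(n\equiv1\bmod M)=\frac1{\phi(M)}\sum_{\chi\bmod M}\mathbb E\,\chi(n)
\ge\frac3{4M}.$$

By Chernoff's inequality, the probability that $|\mathcal T|$ differs from $r$ by
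more than $\epsilon r$ is at most $2e^{-\epsilon^2r/3}\le1/(4M)$. So with
probability at least $1/(2M)$,
\begin{equation}\label{good}
n\equiv1\bmod M\qquad\text{and}\qquad
(1-\epsilon)r\le|\mathcal T|\le(1+\epsilon)r.
\end{equation}
Each set satisfying \eqref{good} gives a different squarefree composite $n\le x$.
This $n$ is a Carmichael number, since $p-1\mid M$ for every $p\mid n$.

Any one such set occurs with probability at most $\theta^{(1-\epsilon)r}$. As
$\log M=o(r)$, the number of these sets is at least
$$\frac{\theta^{-(1-\epsilon)r}}{2M}
\ge z^{(1-\epsilon)(1-\delta-4\epsilon-o(1))r}\ge x^{1-\delta-7\epsilon}$$
for large $z$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\delta$ with $1/(2\sqrt e)<\delta<1/2$, and fix $\epsilon$ as in
Proposition~\ref{build}. Let $\mathcal S$ be the set of primes $p\le z$ in
$\mathcal P(K,C)$ such that $p\nmid a$ and $p-1$ is $z^\delta$-smooth. By
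Theorem~\ref{smooth}, $|\mathcal S|\ge z^{1-\epsilon}$ for all large $z$.

The number $x$ in Proposition~\ref{build} is a continuous function of $z$ that
tends to infinity, so it takes every large value. Hence, for all large $x$, there
are at least $x^{1-\delta-7\epsilon}$ Carmichael numbers of the required kind.
Letting $\delta\to1/(2\sqrt e)$ and $\epsilon\to0$ proves the first assertion.
For the second, take $C=\{1\}$ and $a=f(0)\Delta$.
\end{proof}

For Theorem~\ref{most} we use the following consequence of the Poisson--Dirichlet
law for shifted primes.

\begin{theorem}[See \cite{oa2}]\label{pd}
For each $\delta>0$ there is a $\beta>0$ such that, for all large $z$, at least
$\beta\pi(z)$ primes $p\le z$ have $z^\delta$-smooth $p-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{most}]
We may assume that $\epsilon<1/2$. Put $\delta=\epsilon/2$, and let
$\mathcal U(z)$ be the set of primes counted in Theorem~\ref{pd}. Call a Galois
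field of degree at most $h$ {\bf deficient} if only $o(\pi(z))$ primes of
$\mathcal U(z)$ split completely in it. The field $\Q$ is not deficient.

Suppose that $K_1,\dots,K_m$ are deficient and that $K_i\cap K_j=\Q$ for
$i\ne j$. Let $Z(p)$ be the number of these fields in which $p$ splits
completely, and let $\mu=\sum_i[K_i:\Q]^{-1}\ge m/h$. The Chebotarev density
theorem for the fields $K_i$ and $K_iK_j$ gives
$$\sum_{p\le z}(Z(p)-\mu)^2\le(\mu+o(1))\pi(z).$$
On the other hand, $Z(p)=0$ for at least $(\beta-o(1))\pi(z)$ primes $p\le z$. So
$\beta\mu^2\le\mu$, and $m\le h/\beta$.

We may therefore take such a family with $m$ maximal. Let $F$ be its compositum,
or $\Q$ if the family is empty. By maximality, a Galois field $K$ of degree at
most $h$ with $K\cap F=\Q$ is not deficient. For arbitrarily large $z$, then, at
least $z^{1-\epsilon/100}$ primes of $\mathcal U(z)$ split completely in $K$ and
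do not divide $a$. Proposition~\ref{build}, with $\epsilon/100$ in place of
$\epsilon$, gives the first assertion.

For the second, take $h=k!$. For each partition of $k$ and each large prime
$\ell$, a proportion at least $1/(2\,k!)$ of the monic polynomials of degree $k$
mod $\ell$ are squarefree with that factorization type. Infinitely many primes
split completely in $F$. By the Chinese remainder theorem, almost every $f$ has
each type modulo at least one of them. The Galois group of such an $f$ over $F$
meets every conjugacy class of $S_k$, so it equals $S_k$. The splitting field $K$
of $f$ over $\Q$ therefore satisfies $K\cap F=\Q$. Almost every $f$ also has
$f(0)\ne0$, and we apply the first assertion with $a=f(0)\Delta$.
\end{proof}

By Proposition~\ref{build}, the full count $x^{1-o(1)}$ for a given field would
follow from Theorem~\ref{smooth} for every $\delta>0$. We leave this open.

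\begin{thebibliography}{99}

\bibitem{as}
W.~W. Adams and D.~Shanks.
\newblock Strong primality tests that are not sufficient.
\newblock {\em Math. Comp.}, 39:255--300, 1982.

\bibitem{agp}
W.~R. Alford, A.~Granville, and C.~Pomerance.
\newblock There are infinitely many Carmichael numbers.
\newblock {\em Ann. of Math.}, 139:703--722, 1994.

\bibitem{bh}
R.~C. Baker and G.~Harman.
\newblock Shifted primes without large prime factors.
\newblock {\em Acta Arith.}, 83:331--361, 1998.

\bibitem{balog}
A.~Balog.
\newblock $p+a$ without large prime factors.
\newblock {\em S\'eminaire de Th\'eorie des Nombres de Bordeaux}, 1983--84,
expos\'e 31.

\bibitem{bgy}
W.~D. Banks, A.~M. G\"ulo\u{g}lu, and A.~M. Yeager.
\newblock Carmichael meets Chebotarev.
\newblock {\em Canad. Math. Bull.}, 56:695--708, 2013.

\bibitem{fri}
J.~B. Friedlander.
\newblock Shifted primes without large prime factors.
\newblock In {\em Number Theory and Applications (Banff, 1988)}, pages 393--401.
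Kluwer, Dordrecht, 1989.

\bibitem{gr1}
J.~Grantham.
\newblock Frobenius pseudoprimes.
\newblock {\em Math. Comp.}, 70:873--891, 2001.

\bibitem{gr2}
J.~Grantham.
\newblock There are infinitely many Perrin pseudoprimes.
\newblock {\em J. Number Theory}, 130:1117--1128, 2010. arXiv:1903.06825.

\bibitem{gran}
A.~Granville, with Claude.
\newblock The number of Carmichael numbers up to $x$.
\newblock arXiv:2612.25606, 2026.

\bibitem{hr}
H.~Halberstam and H.-E. Richert.
\newblock {\em Sieve Methods}.
\newblock Academic Press, London, 1974.

\bibitem{ht}
R.~R. Hall and G.~Tenenbaum.
\newblock {\em Divisors}.
\newblock Cambridge University Press, 1988.

\bibitem{kkhh}
J.~Kohlmeyer, L.~Kruer, W.~Howe, and G.~Huffman.
\newblock erdos1057-lean.
\newblock GitHub repository JENW1N/erdos1057-lean, 2026.

\bibitem{lo}
J.~C. Lagarias and A.~M. Odlyzko.
\newblock Effective versions of the Chebotarev density theorem.
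\newblock In {\em Algebraic Number Fields}, pages 409--464. Academic Press,
London, 1977.

\bibitem{lich}
J.~D. Lichtman.
\newblock Primes in arithmetic progressions to large moduli, and shifted primes
without large prime factors.
\newblock arXiv:2211.09641, 2022.

\bibitem{mt}
H.~Maier and G.~Tenenbaum.
\newblock On the set of divisors of an integer.
\newblock {\em Invent. Math.}, 76:121--128, 1984.

\bibitem{mv}
H.~L. Montgomery and R.~C. Vaughan.
\newblock {\em Multiplicative Number Theory I. Classical Theory}.
\newblock Cambridge University Press, 2007.

\bibitem{oa1}
OpenAI.
\newblock Weighted dilation graphs, smooth shifted primes and totient fibers.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{oa2}
OpenAI.
\newblock The Poisson--Dirichlet law for prime predecessors.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{oa3}
OpenAI.
\newblock Preprint on the extended Riemann hypothesis for Dedekind zeta
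functions, 2026.
\newblock Theorem 1.1 and Corollary 1.2, as cited in
\cite[Section 1.4]{shunia}.

\bibitem{serre}
J.-P. Serre.
\newblock Quelques applications du th\'eor\`eme de densit\'e de Chebotarev.
\newblock {\em Publ. Math. IH\'ES}, 54:123--201, 1981.

\bibitem{shunia}
J.~M. Shunia.
\newblock Infinitely many Williams numbers.
\newblock arXiv:2612.38104, 2026.

\bibitem{erh1}
An alternative proof of the extended Riemann hypothesis for Dedekind zeta
functions.
\newblock arXiv:2612.21460, 2026.

\bibitem{erh2}
Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis,
with applications.
\newblock arXiv:2612.28560, 2026.

\end{thebibliography}
\end{document}
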